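\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\con}{con}

\title[Products of two Cantor sets: a short proof]{A SHORT PROOF OF TAKAHASHI'S THEOREMS ON PRODUCTS OF TWO CANTOR SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takahashi found the sharp conditions on thickness under which two Cantor sets containing the origin have an interval as their product. We give a short proof of his theorems, including the borderline cases and the sharpness statements. A number missing from the product singles out finitely many gaps, and the conditions come from looking at extremal ones among them. The proof uses neither logarithms nor the Gap Lemma.
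\end{abstract}
\maketitle

\section{Introduction}

\subsection{Sums and products of Cantor sets}

The arithmetic of Cantor sets plays a role in the theory of continued fractions \cite{Astels}, \cite{Hall} and in homoclinic bifurcations \cite{Newhouse}, \cite{PalisTakens}. Its standard tool is Newhouse's Gap Lemma: two Cantor sets whose thicknesses satisfy $\tau(K)\tau(L)>1$ must meet, unless one of them lies in a gap of the other. This gives intervals in sums, and, after taking logarithms, in products of sets that stay away from $0$.

Motivated by the spectrum of the Labyrinth model, Takahashi \cite{Takahashi} treated sets that contain $0$, and obtained optimal conditions. His proof cuts the logarithms of the two sets into pieces, estimates the thickness of each piece, approximates unbounded pieces by compact ones, and applies the Gap Lemma to pairs of pieces. For sets on both sides of $0$, he then covers the remaining holes by pieces from the negative side. We know of no other proof. The later theorems of Jiang \cite{Jiang} on images $f(K,L)$ require bounds on $|\partial_xf/\partial_yf|$, which fail for $f(x,y)=xy$ near the axes. The direct method of Pathak \cite{Pathak} concerns products of sufficiently many central Cantor sets.

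In this paper all of the steps above are replaced by one estimate, Lemma \ref{key}. If $t\notin K\cdot L$, only finitely many gaps of $K$ meet $t/L$, and vice versa. Among them we pick the gap whose distance from $0$ is largest relative to its length. This ratio is preserved by $x\mapsto t/x$, so there is no distortion to control, and the definition of thickness bounds the ratio at once.

Several ingredients come from earlier work. Jiang \cite{Jiang} covers a level curve by finitely many strips over gaps and considers the narrowest strip; our argument is a variant of this, with a different extremal quantity. Simon and Taylor \cite{SimonTaylor} had earlier adapted Newhouse's proof to a nonlinear setting. The ratio itself, the constants in \eqref{bounds}, and the idea of letting the negative parts repair the positive ones all appear in \cite{Takahashi}. The examples are also essentially Takahashi's. We reduce their verification to multiplying intervals, by removing one gap at a time in the manner of Hall \cite{Hall}.

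\subsection{Main results}

Following \cite{Takahashi}, a Cantor set $K\subset\mathbb R$ is a \emph{$0^+$-Cantor set} if $\min K=0$, and a \emph{$0$-Cantor set} if it accumulates at $0$ from both sides. The four theorems below are Theorems 1.2--1.5 of \cite{Takahashi}. Throughout, we write
\[
a=\tau(K),\qquad b=\tau(L).
\]

\begin{thm}\label{A}
The product of two $0^+$-Cantor sets $K$ and $L$ is an interval whenever $a^2b\geq 2a+1$ or $ab^2\geq 2b+1$. This holds, for instance, when $a=b\geq(1+\sqrt5)/2$.

Conversely, suppose that $M,N>0$ satisfy $M^2N<2M+1$ and $MN^2<2N+1$. Then each of the following is the form of $K\cdot L$ for some $0^+$-Cantor sets with $a=M$ and $b=N$:
\begin{itemize}
\item[(1)] a disjoint union of $\{0\}$ and a countably infinite family of closed intervals;
\item[(2)] a disjoint union of $k$ closed intervals, for any prescribed $k\geq2$.
\end{itemize}
\end{thm}

\begin{thm}\label{B}
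The product of a $0^+$-Cantor set $K$ and a $0$-Cantor set $L$ is an interval whenever $a^2b\geq 2a+1$.

Conversely, suppose that $M,N>0$ satisfy $M^2N<2M+1$. Then each of the following is the form of $K\cdot L$ for some such pair with $a=M$ and $b=N$:
\begin{itemize}
\item[(1)] a disjoint union of a countably infinite family of closed intervals;
\item[(2)] a disjoint union of $k$ closed intervals, for any prescribed $k\geq2$.
\end{itemize}
\end{thm}

\begin{thm}\label{C}
The product of two $0$-Cantor sets $K$ and $L$ is an interval whenever
\begin{equation}\label{condC}
(ab-1)^2\geq 2(a+1)(b+1).
\end{equation}
This holds, for instance, when $a=b\geq1+\sqrt2$.

Conversely, if $M,N>0$ and $(MN-1)^2<2(M+1)(N+1)$, then some pair of $0$-Cantor sets with $a=M$ and $b=N$ has as its product a union of two disjoint intervals.
\end{thm}

The last theorem is purely a construction. Its inequalities are those found by Hunt, Kan and Yorke \cite{HKY} and by Kraft \cite{Kraft} for one-point intersections.

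\begin{thm}\label{D}
Suppose that $M\geq N>0$, and that $M^3N<(2M+1)^2$ or $MN^2<N^2+3N+1$. Then some pair of $0$-Cantor sets with $a=M$ and $b=N$ has as its product a disjoint union of $\{0\}$ and a countably infinite family of closed intervals.
\end{thm}

\subsection{Structure of this paper}

Section \ref{prelim} recalls thickness and proves a lemma that is needed only for the examples. Section \ref{estimates} contains the key estimate, and the four theorems are proved in section \ref{proofs}. Section \ref{other} records the other positions of the origin to which the proofs apply. No outside result on Cantor sets is used.

\section{Preliminaries}\label{prelim}

We write $\con(A)$ for the convex hull of $A$, and $|I|\in(0,\infty]$ for the length of an open interval $I$.

\begin{dfn}
The \emph{gaps} of a compact set $A\subset\mathbb R$ are the components of $\mathbb R\setminus A$, the two unbounded ones included. If $A$ has a bounded gap, its \emph{thickness} $\tau(A)$ is the largest number such that
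\begin{equation}\label{thick}
\dist(U,U')\geq\tau(A)\min\{|U|,|U'|\}
\end{equation}
for all distinct gaps $U,U'$ of which at least one is bounded.
\end{dfn}

This is the form of Newhouse's definition used in \cite{Takahashi}. To compute $\tau(A)$, it suffices to compare each bounded gap with the nearest gap on either side that is at least as long.

The next lemma lets us build examples out of intervals. Call a compact set \emph{solid} if there is $\lambda>1$ such that each of its components $J$ meets $\lambda J$. The same then holds with any $\mu\in(1,\lambda)$ in place of $\lambda$.

\begin{lem}\label{fill}
Let $A$ and $B$ be solid sets, each with a bounded gap and with positive thickness. Then there are Cantor sets $K\subset A$ and $L\subset B$ with
\[
\tau(K)=\tau(A),\qquad \tau(L)=\tau(B),\qquad K\cdot L=A\cdot B.
\]
If $\min A=0$, then $K$ is a $0^+$-Cantor set. If $A$ accumulates at $0$ from both sides, then $K$ is a $0$-Cantor set. The same holds for $B$ and $L$.
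\end{lem}

\begin{proof}
Let $w\neq0$ be an interior point of $A$. Let $W$ be the open interval with endpoints $w$ and $\mu w$, and put $A'=A\setminus W$. If $\mu>1$ is close enough to $1$, the following hold.
\begin{itemize}
\item[(1)] $A'$ is solid, since one component of $A$ has been replaced by two nondegenerate intervals.
\item[(2)] $\tau(A')=\tau(A)$, since the only new gap is $W$, and $\dist(W,\mathbb R\setminus A)\geq\tau(A)|W|$.
\item[(3)] $A'\cdot B=A\cdot B$. Indeed, for every component $J$ of $B$ the sets $wJ$ and $\mu wJ$ meet. Their union is therefore an interval, and so contains $W\cdot J$; and $w,\mu w\in A'$.
\end{itemize}

List the open intervals with rational endpoints as $R_1,R_2,\dots$, and start from $A_0=A$, $B_0=B$. If $R_n\subset A_{n-1}$, obtain $A_n$ by one such removal with $w\in R_n$; otherwise put $A_n=A_{n-1}$. Then obtain $B_n$ from $B_{n-1}$ in the same way. Let $K=\bigcap A_n$ and $L=\bigcap B_n$. By compactness, $K\cdot L=\bigcap(A_n\cdot B_n)=A\cdot B$.

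The gaps of $K$ are the gaps of $A$ and the removed intervals. Any two of them are gaps of some $A_n$, so $\tau(K)=\tau(A)>0$. In particular no two gaps share an endpoint, so $K$ has no isolated point. As $K$ contains no $R_n$, it is a Cantor set. Finally, $\min K=\min A$, and no removed interval has $0$ in its closure, which gives the statements about the origin. The same reasoning applies to $L$.
\end{proof}

\section{Estimates of gaps}\label{estimates}

For a bounded open interval $I$, put
\[
\rho(I)=\frac{\dist(0,I)}{|I|}.
\]
Thus $\rho((u,v))=u/(v-u)$ for $0<u<v$. We will use two immediate properties:
\begin{gather}
|x|<(1+\rho(I))\,|I|\quad\text{for all }x\in I,\label{size}\\
\rho(t/I)=\rho(I)\quad\text{if }t\neq0\text{ and }\rho(I)>0.\label{inv}
\end{gather}

In this section, $K$ and $L$ are Cantor sets whose convex hulls contain $0$, and $t\neq0$ is a point of $\con(K\cdot L)$ that does not belong to $K\cdot L$.

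\begin{dfn}
A gap $U$ of $K$ is \emph{active} if $t\in U\cdot L$. A gap $V$ of $L$ is \emph{active} if $t\in K\cdot V$.
\end{dfn}

Since $t\notin K\cdot L$, the point $t/y$ lies in an active gap of $K$ for every nonzero $y\in L$, and likewise with $K$ and $L$ exchanged.

\begin{lem}\label{finite}
Each of $K$ and $L$ has only finitely many active gaps, and at least one of them is bounded.
\end{lem}

\begin{proof}
Let $U$ be a bounded active gap of $K$, with $t=xy$, $x\in U$, $y\in L$. Moving $x$ to an endpoint of $U$ shows that $|U|\max_{z\in L}|z|\geq\dist(t,K\cdot L)>0$. Only finitely many gaps are this long.

Next, $t$ lies strictly between $0$ and an endpoint of $\con(K\cdot L)$. So $t=\theta xy$ for some $x\in K$, $y\in L$ and $0<\theta<1$. Then $t/y=\theta x\in\con(K)$, and the active gap containing this point is bounded. The case of $L$ is symmetric.
\end{proof}

Let $P$ and $Q$ be the largest values of $\rho$ on the bounded active gaps of $K$ and of $L$, respectively.

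\begin{lem}\label{key}
We have $aQ<1+P$ and $bP<1+Q$. Consequently, if $ab>1$, then
\begin{equation}\label{bounds}
P<\frac{a+1}{ab-1},\qquad Q<\frac{b+1}{ab-1}.
\end{equation}
\end{lem}

\begin{proof}
To prove $aQ<1+P$ we may assume that $Q>0$. Take a bounded active gap $V$ of $L$ with $\rho(V)=Q$, and let $I=t/V$. The endpoints of $I$ lie in active gaps $U$ and $U'$ of $K$. Since $V$ is active, $I$ contains a point $x$ of $K$, so $U\neq U'$. The endpoint of $I$ between $0$ and $x$ belongs to $\con(K)$, so at least one of $U,U'$ is bounded.

Let $W$ be the shorter of $U$ and $U'$. By \eqref{thick}, $a|W|\leq|I|$. Since $W$ contains an endpoint of $I$, \eqref{inv} and \eqref{size} give
\[
aQ\,|W|\leq Q\,|I|=\dist(0,I)<(1+P)\,|W|.
\]
Hence $aQ<1+P$, and by symmetry $bP<1+Q$. If $ab>1$, it follows that $abP<a+aQ<a+1+P$. This is the first bound in \eqref{bounds}, and the second is symmetric.
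\end{proof}

\section{Proof of the main results}\label{proofs}

In Theorems \ref{A}--\ref{C} we have $0\in K\cdot L$. So if the product is not an interval, there is a number $t$ as in section \ref{estimates}, and we use the notation introduced there. In the examples it is enough, by Lemma \ref{fill}, to find solid sets $A$ and $B$ with the required thickness, product and position relative to $0$.

\begin{proof}[Proof of Theorem \ref{A}]
By symmetry we may assume that $a^2b\geq2a+1$, so that $ab>1$. Suppose that $K\cdot L$ is not an interval. As $(-\infty,0)$ is a gap of $K$, \eqref{thick} gives $\rho(U)\geq a$ for every bounded gap $U$ of $K$. Hence, by Lemma \ref{key},
\[
a\leq P<\frac{a+1}{ab-1}.
\]
This says that $a^2b<2a+1$, a contradiction. The case $a=b$ follows from $a^3-2a-1=(a+1)(a^2-a-1)$.

For the converse, consider for $0<r<s<1$ the solid set
\[
E(r,s)=\{0\}\cup\bigcup_{n\geq0}r^n[s,1].
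\]
Its bounded gaps are the intervals $r^n(r,s)$. The nearest longer gaps are at distance $r^n(1-s)$ on the right and $r^{n+1}$ on the left, so
\[
\tau(E(r,s))=\min\Bigl\{\frac{1-s}{s-r},\ \frac{r}{s-r}\Bigr\}.
\]
By symmetry we may assume that $M\geq N$. Put
\[
r=\frac{M}{2M+1},\qquad s=\frac{1+Nr}{1+N},\qquad A=E(r,1-r),\qquad B=E(r,s).
\]
Then $\tau(A)=M$. For $B$, the two ratios are $N$ and $M(N+1)/(M+1)\geq N$, so $\tau(B)=N$. Moreover,
\[
A\cdot B=\{0\}\cup\bigcup_{n\geq0}r^n[(1-r)s,1].
\]
These intervals are disjoint, because
\[
(1-r)s-r=\frac{2M+1-M^2N}{(N+1)(2M+1)^2}>0.
\]
This proves (1). For (2), replace $B$ by $B_k=B\cup[0,r^{k-1}]$. The gaps $r^n(r,s)$ with $0\leq n\leq k-2$ remain, so the thickness is still $N$. The product becomes $(A\cdot B)\cup[0,r^{k-1}]$, which has exactly $k$ components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first paragraph of the preceding proof did not use $\min L=0$, so it proves the first assertion.

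For the converse, take the same $A$, $B$ and $B_k$, now without assuming $M\geq N$, and add the interval $[-N,0]$ to $B$ and to $B_k$. Each bounded gap has length less than $1$, and the nearest longer gap on its left is now $(-\infty,-N)$. The ratios on the right are still equal to $N$, so both new sets have thickness $N$. Each product gains the interval $[-N,0]$, which joins the component containing $0$. This gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume \eqref{condC}, which forces $ab>1$, and suppose that $K\cdot L$ is not an interval. By Lemma \ref{key},
\[
(b+1)P+(a+1)Q<\frac{2(a+1)(b+1)}{ab-1}\leq ab-1.
\]
In particular $P<a$ and $Q<b$, and the inequality can be rewritten as
\begin{equation}\label{PQ}
(1+P)(1+Q)<(a-P)(b-Q).
\end{equation}

Let $U=(u,u')$ be a shortest active gap of $K$; it is bounded by Lemma \ref{finite}. Write $t=xy$ with $x\in U$ and $y\in L$. Reflecting $K$ or $L$ in the origin, and changing the sign of $t$ accordingly, we may assume that $x,y>0$. Then $u\geq0$, since $0\in K$. The point $t/u'$ is between $0$ and $y$, so it lies in a bounded active gap $V=(v,v')$ of $L$. By \eqref{size},
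\begin{equation}\label{upper}
t=u'\cdot\frac{t}{u'}\leq(1+P)(1+Q)\,|U|\,|V|.
\end{equation}

Now we pass to the negative side. Let $\ell=\min L$. Applying \eqref{thick} to $(-\infty,\ell)$ and $V$, we get
\[
-\ell\geq b|V|-v\geq(b-Q)|V|>0.
\]
Thus $t/\ell$ is negative, and lies in an active gap $U'\neq U$ of $K$. By the choice of $U$ we have $|U'|\geq|U|$, so \eqref{thick} gives
\[
-t/\ell\geq a|U|-u\geq(a-P)|U|.
\]
Multiplying the last two estimates, we obtain $t\geq(a-P)(b-Q)|U||V|$. This contradicts \eqref{PQ} and \eqref{upper}. When $a=b$, condition \eqref{condC} reads $(a-1)^2\geq2$, which gives the particular case.

For the converse, choose $c$ slightly larger than
\[
c_0=\max\Bigl\{0,\ \frac{MN-1}{2(M+1)(N+1)}\Bigr\},
\]
and put $p=c(M+1)$, $q=c(N+1)$. We have $c_0(M+1)<M$, $c_0(N+1)<N$ and, by hypothesis, $c_0(MN-1)<1$. So we can arrange that $0<p<M$, $0<q<N$ and $c(MN-1)<1$. The sets
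\[
A=[p-M,p]\cup[p+1,p+1+M],\qquad B=[q-N,q]\cup[q+1,q+1+N]
\]
have thickness $M$ and $N$, and contain $0$ in their interiors. Their product is a union of four intervals. One of them has left endpoint $m=(p+1)(q+1)$. The other three contain $0$, so their union is an interval, whose right endpoint is the largest of $(M-p)(N-q)$, $p(q+1+N)$ and $q(p+1+M)$. Since
\begin{gather*}
m-(M-p)(N-q)=2c(M+1)(N+1)-(MN-1)>0,\\
m-p(q+1+N)=m-q(p+1+M)=1-c(MN-1)>0,
\end{gather*}
the product has exactly two components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For $0<r<1$ and $r^2<s<1$, consider the solid set
\[
F(r,s)=\{0\}\cup\bigcup_{n\geq0}(-r)^n[s,1].
\]
Its bounded gaps are the intervals $(-r)^n(r^2,s)$. The nearest longer gaps on the two sides are at distances $r^n(1-s)$ and $r^n(r+r^2)$, so its thickness is $\min\{1-s,\,r+r^2\}/(s-r^2)$. This equals a given $T>0$ when $s$ is
\[
s_T=r^2+\min\Bigl\{\frac{1-r^2}{T+1},\ \frac{r+r^2}{T}\Bigr\}.
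\]
The first entry is the minimum if $r\geq T/(2T+1)$, and the second if $r\leq T/(2T+1)$. We have
\[
F(r,s_M)\cdot F(r,s_N)=\{0\}\cup\bigcup_{n\geq0}(-r)^n[s_Ms_N,1],
\]
so it remains to find $r$ with $s_Ms_N>r^2$.

If $M^3N<(2M+1)^2$, take $r=M/(2M+1)$. Then $s_M=(M^2+3M+1)/(2M+1)^2$ and $s_N=(1+Nr^2)/(N+1)$, whence
\[
s_Ms_N-r^2=\frac{(3M+1)\bigl((2M+1)^2-M^3N\bigr)}{(N+1)(2M+1)^4}>0.
\]
If $MN^2<N^2+3N+1$, take $r=N/(2N+1)$. Then $s_N=(N^2+3N+1)/(2N+1)^2$ and $s_M=r^2\bigl(1+(3N+1)/(MN)\bigr)$, whence
\[
\frac{s_Ms_N}{r^2}-1=\frac{(3N+1)(N^2+3N+1-MN^2)}{MN(2N+1)^2}>0.\qedhere
\]
\end{proof}

\section{Other cases}\label{other}

In proving that the product is an interval, we used only $0\in\con(L)$ about the position of $L$. About $K$ we used $\min K=0$ in Theorems \ref{A} and \ref{B}, and $0\in K$ in Theorem \ref{C}. The same proofs therefore give the following statement, which contains the sufficient conditions in Theorems 5.1 and 5.2 of \cite{Takahashi}.

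\begin{thm}
Let $K$ and $L$ be Cantor sets with $0\in K$ and $0\in\con(L)$. If \eqref{condC} holds, or if $\min K=0$ and $a^2b\geq2a+1$, then $K\cdot L$ is an interval.
\end{thm}

\end{document}
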